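\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title{A uniform volume estimate for the 6-Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Dehn filling a cusped hyperbolic $3$-manifold along slopes of length at least $6$ preserves a definite fraction of its simplicial volume. The fraction is an explicit absolute constant. Earlier estimates require slopes longer than $2\pi$, and tend to zero at that length. The result holds in every dimension $n\geq 3$. The proof uses a convex hull in Minkowski space to build a $\CAT(0)$ space in which part of the original hyperbolic metric survives.
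\end{abstract}

\maketitle

\section{Introduction}

Most Dehn fillings of a cusped hyperbolic $3$-manifold are hyperbolic, and most of them have nearly the same volume as the original manifold. Both statements can be made explicit in terms of the lengths of the filling slopes, but the known thresholds differ. Hyperbolicity is guaranteed for slopes longer than $6$ \cite{agol,lackenby}. The lower bounds on volume need slopes longer than $2\pi$, and they deteriorate to zero as the length approaches $2\pi$ \cite{cl,fkp}. This leaves open whether, in the range of the 6-Theorem, the filled manifold can be arbitrarily small compared to the manifold that was filled.

In this paper, we show that it cannot. One constant works for all slopes of length at least $6$. This includes the endpoint, where the filling need not be hyperbolic. We begin by fixing terminology.

\subsection{Slopes and fillings}

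Let $M$ be an orientable, non-compact, complete hyperbolic manifold of finite volume and dimension $n\geq 3$. We always assume that the cusp cross-sections are tori, which is automatic when $n=3$.

\begin{define}
A \emph{cusp system} is a choice of horoball neighborhoods of the cusps of $M$, whose interiors are embedded and pairwise disjoint. A \emph{slope} on a cusp is a primitive element of the fundamental group of its cross-section, up to sign. Its \emph{length} is the length of a geodesic representative on the flat torus bounding the chosen neighborhood.
\end{define}

Given slopes $\s=(s_1,\ldots,s_k)$ on distinct cusps, the \emph{Dehn filling} $M(\s)$ is obtained by truncating these cusps and attaching copies of $D^2\times T^{n-2}$, so that each $s_i$ bounds a disk. We write $\ell$ for the shortest of the lengths of the $s_i$.

Suppose $n=3$. Gromov and Thurston showed that $M(\s)$ has a negatively curved metric if $\ell>2\pi$ (see \cite{bh}). The 6-Theorem of Agol \cite{agol} and Lackenby \cite{lackenby}, combined with geometrization, says that $M(\s)$ is hyperbolic if $\ell>6$. Agol also found a slope of length exactly $6$ whose filling is toroidal.

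\subsection{Volume}

Let $\norm{N}$ denote the simplicial volume of a manifold $N$, taken relative to the boundary if there is one. If $N$ is a hyperbolic $3$-manifold, then $\vol(N)=v_3\norm{N}$, where $v_3=1.0149\ldots$ is the volume of a regular ideal tetrahedron. Filling a $3$-manifold never increases simplicial volume \cite[Section 6.5]{thurston}.

In the other direction, Cooper and Lackenby \cite{cl} bounded $\norm{M(\s)}/\norm{M}$ below by a positive function of $\ell>2\pi$. Futer, Kalfagianni, and Purcell \cite{fkp} proved the explicit estimate
\begin{equation}\label{eq:fkp}
\vol(M(\s))\geq\Big(1-\Big(\frac{2\pi}{\ell}\Big)^2\Big)^{3/2}\vol(M)\qquad(\ell>2\pi).
\end{equation}
For long slopes there are sharper results, due to Hodgson and Kerckhoff \cite{hk} and recently Viaggi \cite{viaggi}. To our knowledge, no linear lower bound has been published for any $\ell\leq 2\pi$. Our main result is the following.

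\begin{theorem}\label{main3}
Let $M$ be an orientable cusped hyperbolic $3$-manifold of finite volume, with a cusp system. Let $\s$ be a collection of slopes on some or all of the cusps, each of length at least $6$. Then
$$\norm{M(\s)}\geq 4\cdot10^{-11}\,\vol(M).$$
In particular, if every slope is longer than $6$, then $\vol(M(\s))\geq 4\cdot10^{-11}\vol(M)$.
\end{theorem}

Graph manifolds have zero simplicial volume. Thus a filling along slopes of length exactly $6$ may be toroidal, but it is never a graph manifold.

The point of Theorem \ref{main3} is that the constant is independent of $M$, of the number of cusps, and of $\ell$. Its numerical value is surely far from optimal, and \eqref{eq:fkp} is stronger once $\ell>2\pi+10^{-6}$. Some hypothesis on length is needed: the slope $4/1$ on the figure-eight knot has length $\sqrt{28}=5.29\ldots$, and its filling is a graph manifold \cite[Chapter 4]{thurston}. We do not determine where between $\sqrt{28}$ and $6$ the true threshold lies.

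\subsection{Higher dimensions}

Fujiwara and Manning \cite{fm2} proved that fillings along slopes longer than $2\pi$ have positive simplicial volume in every dimension. Our argument gives a uniform bound there as well.

\begin{theorem}\label{mainn}
For each $n\geq3$ there is an explicit constant $c_n>0$ with the following property. If $M$ has dimension $n$, and $\s$ consists of one slope of length at least $6$ on each cusp, then $\norm{M(\s)}\geq c_n\vol(M)$.
\end{theorem}

The analogous statement is false for $n=2$. The modular punctured torus has an embedded cusp of length $6$, and it fills to a torus.

Both theorems follow from a local estimate. Throughout the paper, we set
$$\tau=\frac{2}{\sqrt3},\qquad \kappa_n=\frac{\vol(S^n)}{2}\Big(\frac{\sqrt n}{n-1}\Big)^n .$$
For $x\in M$, let $r(x)=\max\{0,\,d(x)-\log\tau\}$, where $d(x)$ is the distance from $x$ to the cusp system.

\begin{theorem}\label{integral}
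Under the hypotheses of Theorem \ref{mainn},
$$\norm{M(\s)}\geq\frac1{\kappa_n}\int_M\tanh^n r(x)\,dx .$$
\end{theorem}

\subsection{Nonpositive curvature, with hyperbolic patches}

The proofs in \cite{cl,fkp} use a metric of curvature at most $-a^2<0$ on the filling. By Agol's example, no such metric need exist at length $6$. We use nonpositive curvature instead, and arrange that a definite part of the space is still hyperbolic.

In Section \ref{sec:hull}, we represent horoballs by null vectors in Minkowski space, following Epstein and Penner \cite{ep}. Charney, Davis, and Moussong \cite{cdm} showed that the boundary of the convex hull of such vectors is nonpositively curved. We enlarge the hull by adding the hyperboloid of radius $\tau$, part of which then lies in the boundary. In Section \ref{sec:cat0}, we show that the quotient of this hypersurface by the filling relations is $\CAT(0)$ when $\ell\geq6$. Spaces of this kind, with the cusps coned off, were constructed for $\ell>2\pi$ by Mosher and Sageev \cite{ms} and by Fujiwara and Manning \cite{fm1}, using warped products.

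In Section \ref{sec:straight}, we convert the hyperbolic part into simplicial volume. The method is barycentric straightening, which comes from work of Besson, Courtois, and Gallot \cite{bcg} and Lafont and Schmidt \cite{ls}. The idea of applying it to only part of a nonpositively curved space is due to Connell and Wang \cite{cw}. Finally, in Section \ref{sec:holes}, we show that the hyperbolic part is a definite fraction of $M$.

\section{A Convex Hypersurface}\label{sec:hull}

In this section, we replace $\HH^n$ by a convex hypersurface $\Sigma$ in Minkowski space and show that $\Sigma$ is locally $\CAT(0)$. The filling slopes play no role yet.

\subsection{Horoballs and null vectors}

Write $M=\HH^n/\Gamma$. We view $\HH^n$ as the set of $x\in\RR^{n,1}$ with $\ip xx=-1$ that lie in the open future cone $I^+$. For a future null vector $v$, let $b_v(x)=-\ip xv$. Then $\log b_v$ is a Busemann function, and $\{b_v\leq1\}$ is a horoball.

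The cusp system determines a $\Gamma$-invariant set $\V$ of null vectors. The horoballs form a locally finite family. The stabilizer $\Gamma_v$ of $v\in\V$ acts as a lattice of translations on each horosphere $\{b_v=t\}$. For distinct $v,w\in\V$, set
$$\lambda=\lambda(v,w)=\sqrt{-\ip vw/2}.$$
The horoballs have disjoint interiors, which means that $\lambda\geq1$. The spacelike segment $[v,w]$ has length $2\lambda$.

For $t>\lambda$, the set $\{b_v=b_w=t\}$ is a sphere in the bisector of $v$ and $w$. Its center is $(v+w)/2\lambda$, and its hyperbolic radius $R$ satisfies $\cosh R=t/\lambda$. Therefore, in the flat horosphere $\{b_v=t\}$,
\begin{equation}\label{eq:ball}
\{b_w<t\}\text{ is an open round ball of radius }\sinh R=\sqrt{t^2/\lambda^2-1}.
\end{equation}
For $t\leq\lambda$, this set is empty.

\begin{lemma}\label{overlap}
Let $x\in\HH^n$.
\begin{enumerate}
\item For distinct $u,v,w\in\V$, we have $b_u(x)+b_v(x)+b_w(x)\geq3\tau$. If equality holds, then $\lambda=1$ for all three pairs and $\tau x=(u+v+w)/3$.
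\item For four distinct elements of $\V$, the corresponding sum is at least $4\sqrt{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ is a sum of $j$ distinct elements of $\V$, then $-\ip YY\geq2j(j-1)$. The reverse Cauchy--Schwarz inequality gives $-\ip Yx\geq\sqrt{-\ip YY}$, with equality only when $Y$ is a multiple of $x$. Take $j=3$ and $j=4$.
\end{proof}

\begin{define}
Distinct $v,w\in\V$ are \emph{close} if $\lambda(v,w)<\tau$. In that case we call $[v,w]$ an \emph{edge}, and define an angle $\beta=\beta(v,w)$ by $\cos\beta=\lambda/\tau$. Since $\lambda\geq1$, we have $0<\beta\leq\pi/6$.
\end{define}

\subsection{The hull and its faces}

Define $\varphi(x)=\min\{\tau,\ \min_{v\in\V}b_v(x)\}$, and let
$$C=\{Y\in\RR^{n,1} : -\ip Yx\geq\varphi(x)\text{ for all }x\in\HH^n\},\qquad\Sigma=\partial C\cap I^+ .$$
The set $C$ is closed, convex, and $\Gamma$-invariant. It contains $\V$ and the hyperboloid $\tau\HH^n$.

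For $x\in\HH^n$, let $F_x$ be the convex hull of those $v\in\V$ with $b_v(x)=\varphi(x)$, together with the point $\tau x$ if $\varphi(x)=\tau$. We call these points the \emph{generators} of the \emph{face} $F_x$. The face lies in the spacelike hyperplane $\{-\ip{\cdot}{x}=\varphi(x)\}$, so it is a Euclidean polytope. By Lemma \ref{overlap}, the possibilities are as follows.
\begin{enumerate}
\item If $\varphi(x)<\tau$, then $F_x$ is a point of $\V$ or an edge.
\item If $\varphi(x)=\tau$, then $F_x$ is spanned by $\tau x$ and at most three points of $\V$, each at distance $\tau$ from $\tau x$. If there are three, they span an equilateral triangle of side $2$ centered at $\tau x$.
\end{enumerate}

\begin{lemma}\label{faces}
The hypersurface $\Sigma$ has the following properties.
\begin{enumerate}
\item Radial projection is a $\Gamma$-equivariant homeomorphism $\Sigma\to\HH^n$.
\item $\Sigma=\bigcup_xF_x\setminus\V$.
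\item If $x\neq x'$, then any point of $F_x\cap F_{x'}\cap\Sigma$ lies on an edge.
\item Away from the edges, $\Sigma$ is $C^1$ and spacelike.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y\in I^+$, let $m(Y)$ be the minimum over $x$ of $-\ip Yx/\varphi(x)$. The minimum is attained because $\varphi\leq\tau$. The function $m$ is positive, concave, and homogeneous of degree one, and $\Sigma=\{m=1\}$. This proves (1).

For (2), it suffices to show that a point $Y\in C$ with $-\ip Yx=\varphi(x)$ lies in $F_x$. If it does not, there is a vector $\xi\in T_x\HH^n$ with $-\ip Y\xi<-\ip Z\xi$ for every generator $Z$ of $F_x$. The derivative of $\varphi$ in the direction $\xi$ is the least of the numbers $-\ip Z\xi$. Moving $x$ slightly in this direction makes $-\ip Yx<\varphi(x)$, a contradiction.

For (3), write the point as a convex combination, with positive weights, of some generators $Z$ of $F_x$. Each of these satisfies $-\ip Z{x'}\geq\varphi(x')$, and equality holds on average, so equality holds for each. This excludes $Z=\tau x$. Hence we have at least two elements $v\in\V$ with $b_v\leq\tau$ at both $x$ and $x'$. At the midpoint of $x$ and $x'$, all of them satisfy $b_v<\tau$. By Lemma \ref{overlap} there are exactly two, and they are close.

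The normals to the support planes at a point of $\Sigma$ form a convex cone of future causal vectors, which contains a timelike vector. By (3), this cone is a single ray at points off the edges. A convex hypersurface with unique support planes is $C^1$, proving (4).
\end{proof}

\subsection{The induced metric}

The support planes at the points of a compact subset of $\Sigma$ are uniformly spacelike. So the Minkowski length of Lipschitz curves defines a length metric on $\Sigma$, which induces the usual topology and is invariant under $\Gamma$.

Let $v,w$ be close, and let $m=(v+w)/2$. For $x$ in the sphere $\{b_v=b_w=\tau\}$, Lemma \ref{overlap} shows that $\varphi(x)=\tau$. Thus $F_x$ contains the triangle
$$T_x=\operatorname{conv}(v,w,\tau x).$$
This triangle is isosceles, with base $2\lambda$, legs $\tau$, and base angles $\beta$. Its altitude $\tau x-m$ is orthogonal to $w-v$ and has length $\tau\sin\beta$. By \eqref{eq:ball}, the points $\tau x$ form a round $(n-2)$-sphere of radius $\tau\tan\beta$. Hence
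\begin{equation}\label{eq:sphere}
\text{the unit vectors }\frac{\tau x-m}{\tau\sin\beta}\text{ form a round sphere of radius }\frac1{\cos\beta}>1 .
\end{equation}

\begin{prop}\label{localcat}
The space $\Sigma$ is locally $\CAT(0)$.
\end{prop}

\begin{proof}
Near an interior point of an edge $[v,w]$, the union of the triangles $T_x$ is isometric to an open subset of the product of a line and the Euclidean cone over the sphere \eqref{eq:sphere}. By invariance of domain, this union contains a neighborhood of the point in $\Sigma$. The sphere has radius greater than $1$, so it is $\CAT(1)$, and the product is $\CAT(0)$.

Near any other point, $\Sigma$ is the graph of a convex $C^1$ function $f$ over a closed ball $B\subset\RR^n$, with $|\nabla f|\leq c<1$. The induced metric is $g=dx^2-df^2$. Extend $f$ to $\RR^n$ as the supremum of its tangent affine functions at points of $B$, and mollify. This gives smooth convex functions $f_\delta$ with $|\nabla f_\delta|\leq c$. The metrics $g_\delta=dx^2-df_\delta^2$ are complete, and they are nonpositively curved by the Gauss equation for spacelike hypersurfaces. So each is $\CAT(0)$. They are uniformly bi-Lipschitz to $dx^2$, and converge to $g$ uniformly on compact subsets of the interior of $B$. Thus their distance functions converge to that of $g$ on a small ball, and the $\CAT(0)$ inequality passes to the limit.
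\end{proof}

\section{The Filled Space}\label{sec:cat0}

From now on, every cusp carries a slope of length at least $6$. For $v\in\V$, let $s_v\in\Gamma_v$ represent that slope. Let $K$ be the subgroup of $\Gamma$ generated by all the $s_v$. It is normal, and $G=\Gamma/K=\pi_1(M(\s))$. The goal of this section is to complete $\Sigma/K$ to a $\CAT(0)$ space.

\subsection{The link of a vertex}

For $v\in\V$, let $\Lambda_v$ be the set of unit vectors pointing from $v$ into the faces that contain $v$, with its induced length metric. We describe it by comparison with the flat horosphere $S_v=\{b_v=\tau\}$.

Each $w$ that is close to $v$ determines an open ball $O_w=\{b_w<\tau\}\subset S_v$, of radius $\tan\beta$. These balls are locally finite. By Lemma \ref{overlap} they are pairwise disjoint, and no point lies in the closures of three of them. Let $P=S_v\setminus\bigcup O_w$.

\begin{lemma}\label{link}
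The link $\Lambda_v$ is obtained from the Euclidean space $S_v$ by replacing each ball $O_w$ with the spherical cone
$$Q_w:\qquad d\rho^2+\Big(\frac{\sin \rho}{\cos\beta}\Big)^2g_{S^{n-2}},\qquad0\leq \rho\leq\beta=\beta(v,w).$$
Away from the apexes of these cones, $\Lambda_v$ is a $C^1$ manifold with a continuous Riemannian metric.
\end{lemma}

\begin{proof}
By the list of faces, the directions at $v$ come from the segments $[v,\tau x]$ with $x\in P$, and from the triangles $T_x$ with $x\in\partial O_w$. The direction of $[v,\tau x]$ is $x-v/\tau$, so the segments contribute an isometric copy of $P$. The triangle $T_x$ contributes an arc of length $\beta$, running from the direction of $w$ to $x-v/\tau$. By \eqref{eq:sphere}, these arcs sweep out $Q_w$. Lemma \ref{faces}(3) shows that there are no further identifications, and Lemma \ref{faces}(4) gives the last statement.
\end{proof}

\begin{lemma}\label{cones}
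The sets $W_v=\{v+t\sigma : \sigma\in\Lambda_v,\ 0<t<1/2\}$ are pairwise disjoint open subsets of $\Sigma$, with the cone metric $dt^2+t^2g_{\Lambda_v}$. Their images in $\Sigma/\Gamma\cong M$ are neighborhoods of the ends.
\end{lemma}

\begin{proof}
The angle of $T_x$ at $\tau x$ is obtuse. So every direction in $\Lambda_v$ extends at least a distance $\tau$ inside a face, and $W_v\subset\Sigma$. It is open by invariance of domain, since $\Lambda_v$ is homeomorphic to $\RR^{n-1}$. In any face, distinct points of $\V$ are at least $2$ apart, and an edge is farther than $1/2$ from any point of $\V$ other than its endpoints. Together with Lemma \ref{faces}(3), this gives disjointness.

For $\sigma\in\Lambda_v$, the number $a=-\ip\sigma v$ equals $\tau$ on $P$ and $\tau\cos(\beta-\rho)$ on $Q_w$. Thus $1\leq a\leq\tau$. The value of $b_v$ at the radial projection of $v+t\sigma$ is $a\sqrt{t/(2a-t)}$. This tends to $0$ uniformly as $t\to0$, and is bounded below when $t=1/2$. Since $\Gamma_v$ acts cocompactly on $\Lambda_v$, the projection of $W_v$ meets any sufficiently deep horoball about $v$ in a non-empty set that is both open and closed. So it contains that horoball.
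\end{proof}

\subsection{Short loops in the link}

The next proposition is where the constant $6$ enters.

\begin{prop}\label{cat1}
The quotient $\Lambda_v/\langle s_v\rangle$ is $\CAT(1)$.
\end{prop}

\begin{proof}
The cone $W_v$ is locally $\CAT(0)$ by Proposition \ref{localcat}, so $\Lambda_v$ is locally $\CAT(1)$ \cite[Theorem 4.7.1]{bbi}. A proper, cocompact, locally $\CAT(1)$ length space is $\CAT(1)$ unless it contains a closed geodesic shorter than $2\pi$ \cite[Proposition II.4.16]{bridson}. Let $\gamma$ be a closed geodesic in $\Lambda_v/\langle s_v\rangle$. There are two cases.

\smallskip
\noindent\underline{\it Case 1: $\gamma$ does not lift to a loop in $\Lambda_v$.}
Define a $\Gamma_v$-equivariant homeomorphism $\Psi:\Lambda_v\to S_v$ as follows. On $P$ it is the identity. On $Q_w$, it sends the point with polar coordinates $(\rho,\omega)$ to the point of $O_w$ with polar coordinates $(\rho\tan\beta/\beta,\ \omega)$. The radial stretch is $\tan\beta/\beta$, and the tangential stretch is
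$$\frac{\sin\beta}{\beta}\cdot\frac{\rho}{\sin \rho}\leq1 .$$
Since $\beta\leq\pi/6$, the map $\Psi$ is Lipschitz with constant $\tan(\pi/6)/(\pi/6)=3\tau/\pi$.

Every nonzero power of $s_v$ translates the horosphere $\{b_v=1\}$ by at least $6$, so it translates $S_v$ by at least $6\tau$. Hence $\gamma$ has length at least $6\tau\cdot\pi/(3\tau)=2\pi$.

\smallskip
\noindent\underline{\it Case 2: $\gamma$ lifts to a closed geodesic in $\Lambda_v$.}
In $P$, a geodesic is a straight line. In $Q_w$, it is a great circle arc or a pair of radii. So $\gamma$ is contained neither in $P$ nor in a single $Q_w$. Call a component of the intersection of $\gamma$ with the interior of some $Q_w$ a \emph{crossing}.

There are only finitely many crossings. Indeed, $\gamma$ cannot leave $Q_w$ and return to it through $P$ alone, because radial projection to $\partial O_w$ shortens paths in $P$. So infinitely many crossings would have to alternate between two cones $Q_w$ and $Q_u$, arbitrarily near a point where they touch. At that point equality holds in Lemma \ref{overlap}(1), and the reflection exchanging $w$ and $u$ is a local isometry of $\Lambda_v$. Its fixed set is locally convex and separates the two cones. A short geodesic cannot cross this set twice.

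Replace each crossing by the chord of $O_w$ with the same endpoints. This produces a closed polygon in $S_v$, and we estimate how much it turns. Consider a crossing of length $d$ whose endpoints subtend an angle $\theta\leq\pi$ at the center of $O_w$. Set $\theta'=\min\{\theta/\cos\beta,\ \pi\}$. At each endpoint, the crossing makes the same angle $\alpha$ with the inward radius, and the chord makes the angle $(\pi-\theta)/2$, in the same $2$-plane. The geodesic $\gamma$ has no corners at these points, by the last statement of Lemma \ref{link}. So this crossing contributes at most $|\pi-\theta-2\alpha|$ to the sum of the exterior angles of the polygon.

If $\theta'<\pi$, the crossing is the base of a spherical isosceles triangle with legs $\beta$, apex angle $\theta'$, and base angles $\alpha$. This triangle has area $A=\theta'+2\alpha-\pi$, and it lies in a sector of area $\theta'(1-\cos\beta)=\theta'-\theta$. Therefore
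$$0\leq\pi-\theta-2\alpha=(\theta'-\theta)-A\leq\theta'(1-\cos\beta).$$
If $\theta'=\pi$, the crossing passes through the apex. Then $\alpha=0$ and $\theta\geq\pi\cos\beta$, so the same bound on $\pi-\theta-2\alpha$ holds. In both cases $\sin(d/2)=\sin\beta\sin(\theta'/2)$, which gives $d\geq(2/\pi)\,\theta'\sin\beta$. Thus
$$|\pi-\theta-2\alpha|\leq\frac\pi2\tan\Big(\frac\beta2\Big)\,d<d .$$
The exterior angles of a closed polygon in Euclidean space add up to at least $2\pi$. It follows that $\gamma$ is longer than $2\pi$.
\end{proof}

\subsection{Completing the quotient}

To identify the links in the quotient, we need to know that $K$ meets each cusp group in the expected subgroup. The proof is the pleated surface argument of Agol \cite{agol} and Lackenby \cite{lackenby}. We include it because we need it in all dimensions, and at length exactly $6$.

\begin{lemma}\label{periph}
For every $v\in\V$, we have $K\cap\Gamma_v=\langle s_v\rangle$.
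\end{lemma}

\begin{proof}
Suppose not. Then there is a proper map $f:S\to M$, where $S$ is a sphere with $j+1$ punctures, such that $j$ \emph{ordinary} punctures map to multiples of the filling slopes, and one \emph{special} puncture maps to a peripheral element that is not such a multiple. Choose $f$ with $j$ minimal, over all cusps. Then none of the multiples is zero. Also $j\geq2$, since an element of $\Gamma$ conjugating one non-trivial parabolic to another carries the first fixed point to the second.

We claim that no essential simple arc between punctures of $S$ is properly homotopic under $f$ into a cusp. Otherwise, cut $S$ along the arc and push the cut into the cusp. If the arc joins two different punctures, they merge and $j$ decreases. If not, $S$ splits into two pieces, and the old puncture splits into two new ones whose product is the old class. If the old puncture was special, so is one of the new ones. If it was ordinary, look at the new puncture on the piece that misses the special puncture. Either it is special, or both new punctures are ordinary. In every case some piece contradicts the minimality of $j$.

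By the claim, we may straighten $f$ on an ideal triangulation of $S$. This gives $S$ a complete hyperbolic metric of area $2\pi(j-1)$, for which $f$ is $1$-Lipschitz. About each ideal vertex of the universal cover of $S$, take the horoball whose Busemann function agrees, near that vertex, with the pullback of the corresponding $\log b_v$. As $f$ is $1$-Lipschitz, this horoball maps into $\{b_v\leq1\}$.

These horoballs have disjoint interiors. For otherwise, shrink them all at the same rate until their interiors become disjoint. A point of tangency then determines an essential simple arc in $S$ that contradicts the claim.

The cusp neighborhood of each ordinary puncture has boundary length, and hence area, at least $6$. By B\"or\"oczky's theorem \cite{boroczky}, disjoint cusp neighborhoods occupy at most $3/\pi$ of the area of $S$. So $6j\leq6(j-1)$, which is absurd.
\end{proof}

Let $X$ be obtained from $\Sigma/K$ by adding a \emph{cone point} for each $K$-orbit in $\V$, as the apex of the image of $W_v$. Let
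$$U=\{x\in\HH^n : b_v(x)>\tau\text{ for all }v\in\V\}.$$
The set $\tau U$ is open in $\Sigma$, and it carries the hyperbolic metric scaled by $\tau$.

\begin{theorem}\label{cat0}
The space $X$ is complete and $\CAT(0)$. The group $G$ acts on $X$ by isometries. Away from the cone points the action is free and proper, with quotient $\Sigma/\Gamma\cong M$.
\end{theorem}

\begin{proof}
By Lemmas \ref{cones} and \ref{periph}, a neighborhood of each cone point is a ball in the Euclidean cone over $\Lambda_v/\langle s_v\rangle$. This cone is $\CAT(0)$ by Proposition \ref{cat1} and Berestovskii's theorem \cite[Theorem II.3.14]{bridson}. At other points, $X$ is locally $\CAT(0)$ by Proposition \ref{localcat}. Closed balls about the cone points are complete, and the rest of $X$ is cocompact, so $X$ is complete.

We have $\pi_1(\Sigma/K)=K$, and each generator $s_v$ of $K$ dies when the corresponding cone point is added. Thus $X$ is simply connected, and the Cartan--Hadamard theorem \cite[Theorem II.4.1]{bridson} applies. The statements about $G$ follow from Lemma \ref{faces}(1).
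\end{proof}

\section{Straightening over the Hyperbolic Part}\label{sec:straight}

In this section, we prove Theorem \ref{integral}. Rescale $X$ by $1/\tau$, and identify $U/K$ with an open subset $\Omega\subset X$, which now has curvature $-1$. Note that $\Omega/G=U/\Gamma$ is the subset of $M$ on which $r>0$, and that $r(x)$ is the distance from $x\in U$ to the complement of $U$.

A local isometry from a convex subset of $\HH^n$ to a $\CAT(0)$ space is an isometric embedding. So for $x\in\Omega$, the open ball of radius $r(x)$ about $x$ in $X$ is isometric to a ball in $\HH^n$.

\subsection{Distance functions}

For a cone point $y$ and $x\in\Omega$, let $\xi_y(x)$ be the unit tangent vector at $x$ to the geodesic from $y$ to $x$.

\begin{lemma}\label{hessian}
The function $d(y,\cdot)$ is locally $C^{1,1}$ on $\Omega$, with gradient $\xi_y$. For each $x\in\Omega$ and $0<\rho<r(x)$, it is bounded below near $x$ by a smooth function that agrees with it at $x$ and has Hessian $\tanh\rho\,(I-\xi_y\otimes\xi_y)$ there. Consequently,
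$$\nabla\xi_y\geq\tanh r\,(I-\xi_y\otimes\xi_y)\qquad\text{almost everywhere on }\Omega .$$
\end{lemma}

\begin{proof}
Let $p$ be the point of $[y,x]$ at distance $\rho$ from $x$. In the hyperbolic ball about $x$, let $\Pi$ be the totally geodesic disk through $p$ perpendicular to $[y,x]$. For $q\in\Pi$, the angle at $p$ between $y$ and $q$ is $\pi/2$, so $d(y,q)\geq d(y,p)$. For $z$ near $x$, the geodesic $[y,z]$ crosses $\Pi$. Hence
$$d(y,p)+d(z,\Pi)\leq d(y,z)\leq d(y,p)+d(z,p),$$
with equality at $z=x$. Both outer functions are smooth near $x$, with gradient $\xi_y(x)$ at $x$. The first has the stated Hessian. The second shows that the convex function $d(y,\cdot)$ is locally semiconcave, so it is locally $C^{1,1}$. For the last statement, let $\rho\to r(x)$.
\end{proof}

Fix cone points $y_0,\ldots,y_n$, and write $\xi_i=\xi_{y_i}$. Let $D(y_0,\ldots,y_n)$ be the open set of points $x\in\Omega$ at which $\xi_0(x),\ldots,\xi_n(x)$ span an $n$-simplex in $T_x\Omega$ with $0$ in its interior.

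\begin{prop}\label{simplex}
For $D=D(y_0,\ldots,y_n)$, we have $\int_D\tanh^nr\leq\kappa_n$.
\end{prop}

\begin{proof}
For $x\in D$, there is a unique point $a(x)=(a_0,\ldots,a_n)\in S^n$ with all $a_i>0$ and
\begin{equation}\label{eq:bary}
\sum_ia_i^2\,\xi_i(x)=0 .
\end{equation}
The map $a$ is locally Lipschitz. Set $H=\sum a_i^2\,\xi_i\otimes\xi_i$. This form is positive definite with trace $1$, so $I-H$ is also positive definite.

By \eqref{eq:bary}, $x$ is a critical point of the convex function $\sum a_i^2\,d(y_i,\cdot)$ on $X$. The lower bounds in Lemma \ref{hessian} show that it is a strict local minimum. So it is the only minimum, and $a$ is injective on $D$.

Differentiating \eqref{eq:bary} gives, almost everywhere,
$$\sum_ia_i^2\,\nabla\xi_i=-2\,B\circ da,\qquad\text{where }B(e)=\sum_ia_ie_i\,\xi_i .$$
As a map on $\RR^{n+1}$, $B$ satisfies $BB^T=H$ and $B(a)=0$. Hence its restriction to $T_aS^n$ has determinant $\pm(\det H)^{1/2}$. The left side is symmetric, and at least $\tanh r\,(I-H)$ by Lemma \ref{hessian}.

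Besson, Courtois, and Gallot \cite[Appendix B]{bcg} proved that for $n\geq3$, every positive definite symmetric $n\times n$ matrix $H$ of trace $1$ satisfies
$$\frac{(\det H)^{1/2}}{\det(I-H)}\leq\Big(\frac{\sqrt n}{n-1}\Big)^n .$$
Therefore $\tanh^nr\leq2^n\big(\sqrt n/(n-1)\big)^n\,|\!\det da|$. The image of $a$ lies in a subset of $S^n$ of volume $\vol(S^n)/2^{n+1}$, and the area formula completes the proof.
\end{proof}

\subsection{Counting preimages}

For cone points $y_0,\ldots,y_k$ and a point $t$ of the standard simplex $\Delta^k$, let $[y_0,\ldots,y_k](t)$ be the minimum point of $\sum t_i\,d(y_i,\cdot)^2$. This function is strongly convex, because $X$ is $\CAT(0)$. So its minimum exists, is unique, and depends on $t$ in a Lipschitz manner. The resulting singular simplices are compatible with taking faces and with the action of $G$.

\medskip
\noindent\textbf{Theorem \ref{integral}.} \emph{If $\s$ consists of one slope of length at least $6$ on each cusp of $M$, then $\kappa_n\norm{M(\s)}\geq\int_M\tanh^nr$.}

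\begin{proof}
Let $N=M(\s)$. The complement of the filling cores in $N$ is homeomorphic to $M$, and its preimage in the universal cover $\widetilde N$ is $\HH^n/K\cong\Sigma/K$. By Lemma \ref{cones}, collapsing each component of the preimage of the cores to a cone point gives a continuous $G$-equivariant map $F:\widetilde N\to X$. The induced map $\bar F:N\to X/G$ is a homeomorphism over $M$.

Choose a $G$-equivariant function $y$, not necessarily continuous, from $\widetilde N$ to the set of cone points. Send a singular simplex of $\widetilde N$ with vertices $z_0,\ldots,z_k$ to $[y(z_0),\ldots,y(z_k)]$. This defines an equivariant chain map. It is equivariantly chain homotopic to $F_*$, since the chain complex of $\widetilde N$ is free over $G$ and $X$ is contractible.

Let $\sum c_j\sigma_j$ be a real fundamental cycle of $N$. Lift each $\sigma_j$ and apply this chain map, obtaining a simplex $\sigma_j'=[y_0,\ldots,y_n]$ in $X$. Let $D_j$ be the corresponding set $D(y_0,\ldots,y_n)$. If $\pi:X\to X/G$ is the projection, then $\sum c_j\,\pi\sigma_j'$ represents $\bar F_*[N]$. So it has local degree $1$ at every point of $\Omega/G$.

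For $x\in\Omega$, we have $\sigma_j'(t)=x$ if and only if
$$\sum_it_i\,d(y_i,x)\,\xi_i(x)=0 .$$
Suppose that $x$ lies in the image of $\sigma_j'$, but not in the image of its boundary. Then $0$ is in the convex hull of all the $\xi_i(x)$, but not in the convex hull of any $n$ of them. By Carath\'eodory's theorem, $x\in D_j$. Over the open set $D_j$, the point $t$ is determined by $x$. Thus $\sigma_j'$ is injective over $D_j$, and has local degree $\pm1$ there.

The boundaries of the $\sigma_j'$ are Lipschitz, so their images meet $\Omega$ in a set of measure zero. It follows that for almost every $\bar x\in\Omega/G$,
$$1\leq\sum_j|c_j|\cdot\#\big(\pi^{-1}(\bar x)\cap D_j\big).$$
Multiply by $\tanh^nr(\bar x)$ and integrate. By Proposition \ref{simplex},
$$\int_M\tanh^nr\leq\sum_j|c_j|\int_{D_j}\tanh^nr\leq\kappa_n\sum_j|c_j| .$$
Now take the infimum over fundamental cycles.
\end{proof}

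\section{Holes in the Horoball Packing}\label{sec:holes}

It remains to show that $r$ is bounded away from zero on a definite fraction of $M$. The reason is that three horoballs can meet after expanding by $\log\tau$, but four cannot meet until they have expanded by $\log\sqrt{3/2}$.

\subsection{Finding holes}

Let $b=\min_{v\in\V}b_v$, and set
$$Z=\{b\geq\sqrt{3/2}\},\qquad r_0=\log\frac{\sqrt{3/2}}{\tau}=\frac12\log\frac98,\qquad R_0=\operatorname{arccosh}2 .$$
Then $r\geq r_0$ on $Z$.

\begin{lemma}\label{holes}
Every $x\in\HH^n$ with $b(x)\geq1/\sqrt2$ lies within distance $R_0$ of $Z$.
\end{lemma}

\begin{proof}
Choose $v$ with $b_v(x)=b(x)$. Use upper half-space coordinates $(z,h)$ in which $b_v=1/h$, and let $h_0=\sqrt{2/3}$. If $x\notin Z$, then $x=(z,h)$ with $h_0<h\leq\sqrt2$.

On the horosphere at height $h_0$, consider the open balls $\{b_w<\sqrt{3/2}\}$ for $w\neq v$. By \eqref{eq:ball}, their Euclidean radii are at most $h_0/\sqrt2=1/\sqrt3$. By Lemma \ref{overlap}(2), no three of them have a common point. A point of this horosphere that lies in none of the balls belongs to $Z$.

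We claim that there is such a point $(z',h_0)$ with $|z-z'|\leq2/\sqrt3$. If $z$ lies in no ball, take $z'=z$. Otherwise, let $O$ be a largest ball containing $z$. Two other balls cannot share a point of $\partial O$, since they would then share a point of $O$. Because $n\geq3$, the sphere $\partial O$ is connected. So if it were covered by the other balls, it would lie in one of them, contradicting the choice of $O$. Take $z'$ to be an uncovered point of $\partial O$.

Finally,
$$\cosh d\big(x,(z',h_0)\big)=\frac{|z-z'|^2+h^2+h_0^2}{2hh_0}\leq\frac{2+h^2}{2hh_0}\leq2,$$
because the last fraction is decreasing on $[h_0,\sqrt2]$ and equals $2$ at $h_0$.
\end{proof}

\subsection{The volume estimates}

We can now prove the remaining theorems of the introduction. Let $B(\rho)$ denote a ball of radius $\rho$ in $\HH^n$, and define
$$J_n=\vol(S^{n-1})\int_0^{r_0}\tanh^n(r_0-\rho)\sinh^{n-1}\rho\,d\rho,\qquad c_n=\frac{J_n}{2\kappa_n\vol B(R_0+r_0)} .$$

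\medskip
\noindent\textbf{Theorem \ref{mainn}.} \emph{If $M$ has dimension $n\geq3$, and $\s$ consists of one slope of length at least $6$ on each cusp, then $\norm{M(\s)}\geq c_n\vol(M)$.}

\begin{proof}
For $x\in\HH^n$, let $A(x)$ be the integral of $\tanh^nr$ over the ball of radius $R_0+r_0$ about $x$. The function $A$ descends to $M$, and Fubini's theorem gives
$$\int_MA=\vol B(R_0+r_0)\int_M\tanh^nr .$$

If $b(x)\geq1/\sqrt2$, then by Lemma \ref{holes} the ball about $x$ contains a ball of radius $r_0$ centered in $Z$. Since $r$ is $1$-Lipschitz, $A(x)\geq J_n$. The part of $M$ where $b<1/\sqrt2$ has $2^{-(n-1)/2}$ times the volume of the cusp system, so its volume is at most $\vol(M)/2$. Thus $\int_MA\geq J_n\vol(M)/2$, and the result follows from Theorem \ref{integral}.
\end{proof}

\noindent\textbf{Theorem \ref{main3}.} \emph{Let $M$ have dimension $3$, and let $\s$ be a collection of slopes of length at least $6$ on some or all of the cusps. Then $\norm{M(\s)}\geq4\cdot10^{-11}\vol(M)$. If every slope is longer than $6$, the same lower bound holds for $\vol(M(\s))$.}

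\begin{proof}
Fill any remaining cusps along slopes of length at least $6$. This does not increase simplicial volume \cite[Proposition 6.5.2]{thurston}, so Theorem \ref{mainn} gives $\norm{M(\s)}\geq c_3\vol(M)$.

To estimate $c_3$, note that $0.0588<r_0<0.0589$, and that $\tanh^3t\geq0.996\,t^3$ on $[0,r_0]$. Hence
$$J_3\geq0.996\cdot4\pi\cdot\frac{r_0^6}{60}>8.6\cdot10^{-9}.$$
We also have $\kappa_3=3\sqrt3\,\pi^2/8<6.42$. The formula $\vol B(\rho)=\pi(\sinh2\rho-2\rho)$ gives $\vol B(R_0+r_0)<15.9$. Therefore
$$c_3>\frac{8.6\cdot10^{-9}}{2\cdot6.42\cdot15.9}>4\cdot10^{-11}.$$

If every slope is longer than $6$, then $M(\s)$ is hyperbolic by the 6-Theorem and geometrization. In that case $\vol(M(\s))=v_3\norm{M(\s)}\geq\norm{M(\s)}$.
\end{proof}

\end{document}
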